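\documentclass[aps,pra,onecolumn,amsfonts,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Optimal quantum sketches for Hamming distance and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits two parties without shared randomness must send to a referee for the referee to learn the Hamming distance between their $n$-bit strings up to relative error $\epsilon$. For all $n$ and all $\epsilon\le 1/2$ the answer is $\Theta(\min\{n,\epsilon^{-2}\}\log^2(2+\epsilon^2n))$. This improves the $O((\log n)^2(\log\log n)/\epsilon^3)$ protocol of Doriguello and Montanaro, removes its restriction on $\epsilon$, and settles their question about the dependence on $\epsilon$. The lower bound shows that $\Omega((\log n)^2)$ qubits are needed even for constant error, although one-way protocols need only $O(\log n)$ bits. The same methods give the optimal cost for additive error, and improved protocols for $\ell_1$-graphs and $\ell_p$-distances, with matching lower bounds in wide ranges of parameters.
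\end{abstract}

\maketitle

\section{Introduction}

Suppose that Alice and Bob hold two versions of a long file, and that a referee wants to know roughly how many positions have changed. Each of them may send the referee one message. They cannot talk to each other, and they have no common random string or entanglement. This is the simultaneous message passing (SMP) model with private randomness, and the messages are often called sketches.

Classical sketches in this model are long: just deciding whether two $n$-bit files are identical takes $\Theta(\sqrt n)$ bits~\cite{Amb96,NS96}. Quantum fingerprints decide this with $O(\log n)$ qubits~\cite{BCWW01}. Doriguello and Montanaro~\cite{DM19} showed that the exponential saving extends to estimating the Hamming distance up to relative error $\epsilon$. Their protocol sends $O((\log n)^2(\log\log n)/\epsilon^3)$ qubits when $\epsilon=\Omega(1/\log n)$, and they asked whether the dependence on $\epsilon$ can be improved. We know of no later improvement.

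Their cost contains two factors of $\log n$. One is the length of a fingerprint, and the other counts the scales on which the distance might lie. Each is necessary in isolation, but a better sketch might conceivably let different scales, or different repetitions, share the same qubits. Here we give a shorter sketch and prove that no further saving of this or any other kind is possible.

\subsection{Our results}

Write $d(x,y)$ for the Hamming distance. In the problem $\mathrm{HAM}_\epsilon$, Alice has $x\in\{0,1\}^n$, Bob has $y\in\{0,1\}^n$, and the referee must output $\widetilde d$ with $|\widetilde d-d(x,y)|\le\epsilon\, d(x,y)$. Throughout, protocols are quantum SMP protocols with no shared resources, which fail with probability at most $1/3$ on each input. Messages are mixed states of fixed length, and the cost is their total number of qubits. Taking the median of several runs reduces $1/3$ to any positive constant. Logarithms are to base 2.

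\begin{thm}\label{thm:main}
For all $n\ge1$ and $0<\epsilon\le1/2$, the optimal cost of $\mathrm{HAM}_\epsilon$ is
\[
\Theta\!\left(\min\{n,\epsilon^{-2}\}\,\log^2(2+\epsilon^2n)\right),
\]
with absolute implied constants. In particular, it is $\Theta((\log n)^2/\epsilon^2)$ when $\epsilon\ge n^{-1/2+\gamma}$ for a fixed $\gamma>0$.
\end{thm}

The protocol combines four swap tests per scale into a single estimator whose standard deviation is proportional to the distance, so no union bound over scales is needed. This already gives $O(\epsilon^{-2}\log n\log(n/\epsilon))$ qubits. To replace $n$ by $\epsilon^2n$ inside the logarithms, we make the estimator exactly unbiased and apply it to short, overlapping pieces of the input.

For the lower bound, we hide an equality test at one scale and mask it with noise. A $q$-qubit message from Alice then carries only $O(\epsilon^2q/\log(\epsilon^2n))$ bits of information about the hidden string. The main step is to show that a quantum fingerprint needs logarithmic \emph{information}, however large its dimension, unless the other party's message is very long. Using a single scale gives the complexity for additive error.

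\begin{thm}\label{thm:add}
For $0<\epsilon\le1/32$, the optimal cost of estimating $d(x,y)$ up to additive error $\epsilon n$ is $\Theta(\min\{n,\epsilon^{-2}\}\log(2+\epsilon^2n))$.
\end{thm}

Next we consider shortest-path distances in a fixed graph $G=(V,E)$, with one vertex given to each party. An $\ell_1$-graph is a graph whose metric embeds isometrically in $\ell_1$. For these graphs, Ref.~\cite{DM19} achieves $O(\epsilon^{-3}\log\diam(G)\,\log\log\diam(G)\,\log\log|V|)$ qubits when $\epsilon=\Omega(1/\log\diam(G))$, and proves a lower bound of $\Omega(\log\diam(G))$.

\begin{thm}\label{thm:graph}
For $0<\epsilon\le1/2$, distances in an $\ell_1$-graph with $|V|\ge2$ can be estimated up to relative error $\epsilon$ with $O(\epsilon^{-2}\log(2\diam(G))(\log\log|V|+\log(1/\epsilon)))$ qubits.
\end{thm}

\begin{thm}\label{thm:graphlb}
For all sufficiently large integers $\ell$ and all integers $L$ with $\log\ell\le L\le\ell^{1/4}$, there is an $\ell_1$-graph with $\log\diam(G)=\Theta(L)$ and $\log\log|V|=\Theta(\log\ell)$ on which the bound of Theorem~\ref{thm:graph} is optimal for all $\ell^{-1/8}\le\epsilon\le1/2$.
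\end{thm}

Finally, we improve the $\ell_1$ protocol of~\cite{DM19} and extend it to other norms.

\begin{thm}\label{thm:lp}
Let $1\le p\le2$, $0<\epsilon\le 1/2$, and let the entries of $x,y\in[-1,1]^n$ be signed binary fractions with $b\ge2$ bits. Then $\|x-y\|_p$ can be estimated up to relative error $\epsilon$ with $O(\epsilon^{-2}(b+\log n)\log(nb/\epsilon))$ qubits. If $b=O(\log n)$ and $n^{-1/2+\gamma}\le\epsilon\le1/6$ for a fixed $\gamma>0$, the optimal cost is $\Theta((\log n)^2/\epsilon^2)$.
\end{thm}

\subsection{Related work}

Our protocol builds on the plan of~\cite{DM19}: use a fingerprint for each scale, shorten it with the Johnson--Lindenstrauss lemma (as also in~\cite{GKW06}), and apply swap tests. The underlying tests at one scale are due to Kushilevitz, Ostrovsky and Rabani~\cite{KOR00}, and geometric scales go back to Flajolet and Martin~\cite{FM85}. Removing a bias by a rarely evaluated correction is a familiar Monte Carlo device~\cite{RG15}. Quantum SMP protocols for exact Hamming thresholds appear in~\cite{Yao03,GKW04}, and for Euclidean distance with additive error in~\cite{KDK17}.

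With shared randomness, $O(\epsilon^{-2}\log n)$ classical bits solve $\mathrm{HAM}_\epsilon$ (see the remark after Lemma~\ref{lem:general}). By Newman's theorem~\cite{New91}, the same holds for one-way protocols without it. Reductions to one-way communication, such as those in~\cite{JKS08,KNW10,DM19}, therefore cannot prove our lower bound. We do borrow the geometrically weighted blocks used in the streaming lower bounds of Kane, Nelson and Woodruff~\cite{KNW10}. The use of strong data processing to obtain a factor $\epsilon^{-2}$ follows Hadar \emph{et al.}~\cite{HLPS19}, who treat classical protocols.

Information-theoretic direct sum arguments for SMP began with Chakrabarti \emph{et al.}~\cite{CSWY01}. Jain and Klauck~\cite{JK09} proved a quantum version in which the senders share entanglement with the referee. Suruga~\cite{Sur26} recently found the exact rate for solving many instances of a fixed total function all correctly. Our referee outputs a single number, so these theorems do not directly apply. Arrazola and Touchette~\cite{AT16} compared the information leaked by quantum and classical fingerprints, and Gavinsky, Regev and de Wolf~\cite{GRW08} bounded protocols in which one message is classical. Our Lemma~\ref{lem:eq} allows both messages to be quantum. It uses the substate theorem~\cite{JRS09,JN12} and the standard Gaussian proof of the dual Sudakov inequality~\cite{LT91}. Matrix concentration has also been applied to one-way quantum lower bounds by Gao \emph{et al.}~\cite{GLYZ26}.

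\section{The Protocol}\label{sec:protocol}

We first estimate a general class of distances, and then specialise to the Hamming cube.

\begin{definition}
A function $d$ on pairs from a finite set $\X$, with $|\X|\ge2$, is \emph{squared Euclidean of range $\Delta$} if $d(x,y)=\|\phi(x)-\phi(y)\|_2^2$ for some map $\phi$ into a Euclidean space, and $1\le d(x,y)\le\Delta$ whenever $x\ne y$.
\end{definition}

The Hamming distance on $N$ bits is squared Euclidean of range $N$. We use two classical facts. First, for squared Euclidean $d$ and any $T>0$, the matrix $(e^{-d(x,y)/T})_{x,y}$ is positive semidefinite~\cite{Sch38}. Second, for any $r\ge2$ vectors and $0<\eta<1/2$, some linear map into dimension $O(\eta^{-2}\log r)$ preserves all their squared norms within a factor $1\pm\eta$~\cite{JL84}.

\begin{lemma}\label{lem:states}
Let $d$ be squared Euclidean on $\X$, $T>0$ and $0<\eta\le1/2$. There are real states $\ket{h_x}$ on $O(\log\log|\X|+\log(1/\eta))$ qubits such that, for all $x,y$, the quantity $1-\langle h_x|h_y\rangle^2$ is within a factor $1\pm\eta$ of $1-e^{-d(x,y)/T}$.
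\end{lemma}

\begin{proof}
Choose real unit vectors $g_x$ with $\langle g_x,g_y\rangle=e^{-d(x,y)/(2T)}$. For each pair $x\ne y$, take an orthonormal basis $e_1,e_2$ of the plane spanned by $g_x,g_y$. Let $f$ be a Johnson--Lindenstrauss map with error $\eta/16$ for all the resulting vectors $e_1,e_2,e_1\pm e_2$. By polarisation, the Gram matrix of $f(e_1),f(e_2)$ is entrywise within $\eta/16$ of the identity, so its eigenvalues lie in $[1-\eta/8,1+\eta/8]$.

On this plane, $f$ therefore changes squared lengths by a factor $1\pm\eta/8$ and squared areas by a factor $(1\pm\eta/8)^2$. The squared sine of the angle between two vectors is the squared area of their parallelogram divided by their squared lengths. It thus changes by a factor between $\big(\frac{1-\eta/8}{1+\eta/8}\big)^2\ge1-\eta$ and $\big(\frac{1+\eta/8}{1-\eta/8}\big)^2\le1+\eta$. Take $\ket{h_x}=f(g_x)/\|f(g_x)\|$.
\end{proof}

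The swap test~\cite{BCWW01} on $\ket{h_x}\ket{h_y}$ returns 1 with probability $(1-\langle h_x|h_y\rangle^2)/2$, and otherwise returns 0. To combine tests at different scales, define
\[
F(u)=(1-e^{-u})+\tfrac12(1-e^{-u})^2,\qquad F_J(d)=2^JF(d/2^J).
\]
Since $F'(u)=1-(1-e^{-u})^2\in[1-u^2,1]$ for $u\ge0$, we have
\begin{equation}\label{eq:F}
0\le d-F_J(d)\le \frac{d^3}{3\cdot4^J},\qquad F_J'(d)\ge\frac34\quad\text{for }0\le d\le2^{J-1}.
\end{equation}

\begin{lemma}\label{lem:Z}
Let $d$ be squared Euclidean on $\X$, $J\ge1$ and $0<\eta\le1/2$. Using $O(J(\log\log|\X|+\log(1/\eta)))$ qubits, the referee can produce a random variable $Z$ such that, with $d=d(x,y)$,
\[
|\E Z-F_J(d)|=O(\eta d),\qquad \Var Z=O(d^2).
\]
\end{lemma}

\begin{proof}
Put $a_j=1-e^{-d/2^j}$. Then $F_j(d)=2^j(a_j+a_j^2/2)$ and $a_{j-1}=2a_j-a_j^2$. Substituting the second identity in the first gives $F_j(d)-F_{j-1}(d)=2^j(a_j^3-a_j^4/4)$, and hence
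\begin{equation}\label{eq:tel}
F_J(d)=a_0+\frac{a_0^2}{2}+\sum_{j=1}^J2^j\Big(a_j^3-\frac{a_j^4}{4}\Big).
\end{equation}
For each $j=0,\dots,J$, both parties send four copies of their state from Lemma~\ref{lem:states} with $T=2^j$. Let $s_{j,1},\dots,s_{j,4}\in\{0,2\}$ be twice the outcomes of the four swap tests. These variables are independent, and $\E s_{j,i}$ is within a factor $1\pm\eta$ of $a_j$. The referee computes
\[
Z=s_{0,1}\Big(1+\frac{s_{0,2}}2\Big)+\sum_{j=1}^J2^js_{j,1}s_{j,2}s_{j,3}\Big(1-\frac{s_{j,4}}4\Big).
\]
If $d=0$ then $Z=0$, so assume $d\ge1$. Using $a_j\le\min\{1,d/2^j\}$ and splitting the sums at $2^j=d$, we get
\[
\sum_j2^ja_j^3\le4d,\qquad \sum_j4^ja_j^3\le4d^2 .
\]
Comparison with~\eqref{eq:tel} bounds the bias by $O(\eta)(a_0+\sum_j2^ja_j^3)=O(\eta d)$. The term of $Z$ with index $j\ge1$ is at most $8\cdot2^j$, and is nonzero with probability at most $a_j^3$. The first term is at most 4, and is nonzero with probability at most $a_0\le d^2$. Summing the variances of these independent terms gives $O(d^2)$.
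\end{proof}

\begin{lemma}\label{lem:general}
For $0<\epsilon\le1/2$, a squared Euclidean distance of range $\Delta$ on $\X$ can be estimated up to relative error $\epsilon$ with $O(\epsilon^{-2}\log(2\Delta)(\log\log|\X|+\log(1/\epsilon)))$ qubits.
\end{lemma}

\begin{proof}
Take $J=\lceil\log(2\Delta)\rceil$ and let $\eta$ be a small constant times $\epsilon$. By Chebyshev's inequality, the mean $\bar Z$ of $O(\epsilon^{-2})$ independent copies of $Z$ satisfies $|\bar Z-F_J(d)|\le3\epsilon d/4$ with probability at least $2/3$. The referee outputs the $\widetilde d\in[0,\Delta]$ for which $F_J(\widetilde d)$ is closest to $\bar Z$. Then $|F_J(\widetilde d)-F_J(d)|\le|\bar Z-F_J(d)|$, and~\eqref{eq:F} gives $|\widetilde d-d|\le\epsilon d$.
\end{proof}

For Hamming distance with shared randomness, the parties could replace each fingerprint by the parity of a common random subset, containing each position with probability $(1-e^{-1/T})/2$, as in~\cite{KOR00}. The parities differ with probability $(1-e^{-d/T})/2$, so the same proof gives a classical protocol with $O(\epsilon^{-2}\log n)$ bits.

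To reach the bound of Theorem~\ref{thm:main} for every $\epsilon$, we will cut the input into pieces that may be much shorter than $1/\epsilon$. A bias that is polynomially small in the length of a piece is then too large. The next lemma removes it altogether.

\begin{lemma}\label{lem:unbiased}
For $x,y\in\{0,1\}^N$, $N\ge2$, suppose each party sends $O((\log N)^2)$ qubits and, independently with probability $1/N$, also reveals its whole string. Then the referee can produce $Y$ with $\E Y=d(x,y)$ and $\Var Y\le C_0\,d(x,y)^2$, for an absolute constant $C_0\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Z} with $J=\lceil2\log N\rceil$ and $\eta$ a small constant times $1/N$. By~\eqref{eq:F}, the bias $\beta(x,y)=\E Z-d(x,y)$ satisfies $|\beta(x,y)|\le d(x,y)/N$. Let $\xi$ indicate that both strings are revealed, so that $\E\xi=N^{-2}$. The function $\beta$ is determined by the protocol, so the referee can evaluate it when $\xi=1$. Set $Y=Z-\xi N^2\beta(x,y)$. Then $\E Y=d(x,y)$, and
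$\Var Y\le\Var Z+N^2\beta(x,y)^2=O(d(x,y)^2)$.
\end{proof}

Fix a perfect square $k$ with $10C_0/\epsilon^2\le k\le40C_0/\epsilon^2$. If $n\le8k$, the parties send their inputs, at cost $O(\min\{n,\epsilon^{-2}\})$. Assume now that $n>8k$, and put $m=\lceil n/k\rceil\le2\epsilon^2n$. We fix two objects in advance.

The first spreads the differences evenly among the pieces. For every perfect square $k$ there is an 8-regular multigraph on $k$ vertices whose nontrivial eigenvalues have modulus at most $5\sqrt2<8$~\cite[Theorem~8.2]{HLW06}. Raising it to a power $O(\log m)$ gives a multigraph of degree $R=m^{O(1)}$ whose normalised adjacency matrix $P$ is symmetric and stochastic, with nontrivial eigenvalues of modulus at most $m^{-1/2}$.

The second handles small distances. It is a matrix $H$ over $\mathbb F_2$ with $n$ columns and no nonzero vector of weight at most $8k$ in its kernel. A union bound for a random matrix shows that $\lceil\log\sum_{i\le8k}\binom ni\rceil=O(k\log m)$ rows suffice.

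\begin{protocol}\label{prot}
Each party pads its input with zeros and divides it into $k$ blocks of $m$ bits. For each $g\in\{1,\dots,k\}$, it forms a piece of length $N=Rm$ by concatenating $RP_{gi}$ copies of block $i$, for $i=1,\dots,k$.

The parties run the procedure of Lemma~\ref{lem:unbiased} independently on each piece, using $k$ flag bits to mark the revealed pieces. A party that would reveal more than $100k/N$ pieces aborts instead. They also send $Hx$ and $Hy$.

From the resulting estimates $Y_1,\dots,Y_k$, the referee computes $\widehat d=R^{-1}\sum_gY_g$. If $\widehat d>2k$, the output is $\widehat d$. Otherwise, it is the weight of the unique $z$ of weight at most $4k$ with $Hz=Hx\oplus Hy$, or 0 if there is no such $z$.
\end{protocol}

The revealed pieces take at most $100k$ bits per party, and $\log N=O(\log m)$. The cost is therefore $O(k(\log m)^2)$, as required. By Markov's inequality, the probability of an abort is at most $2/100$. We analyse the protocol without aborts and add this to its failure probability.

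Let $d=d(x,y)$, and let $c_i$ be the distance between the $i$th blocks. Then $\sum_ic_i=d$ and $\|c\|_2^2\le md$. The distance between the $g$th pieces is $R(Pc)_g$, so
\[
\E\widehat d=\sum_g(Pc)_g=d,\qquad
\Var\widehat d\le C_0\|Pc\|_2^2\le C_0\Big(\frac{d^2}k+\frac{\|c\|_2^2}m\Big)\le\frac{2C_0}{k}\max\{d,k\}^2 .
\]
By Chebyshev's inequality, $|\widehat d-d|\le\epsilon\max\{d,k\}$ except with probability $1/5$. Suppose this holds. If $\widehat d>2k$, then $d>k$, and $\widehat d$ has relative error at most $\epsilon$. If $\widehat d\le2k$, then $d\le4k$, so $z=x\oplus y$ and the output is exact. As $1/5+2/100<1/3$, this proves the upper bound in Theorem~\ref{thm:main}.

\section{The Lower Bound}\label{sec:lb}

We write $S(\cdot)$ for von Neumann entropy, $S(\cdot\|\cdot)$ for relative entropy, $I(\cdot:\cdot)$ for mutual information and $\|\cdot\|$ for the operator norm. We use two published results.

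\emph{Substate theorem}~\cite{JRS09}, \cite[Theorem~1]{JN12}. If $S(\tau\|\bar\tau)$ is finite and $0<\delta<1$, there is a state $\tau'$ with
\begin{equation}\label{eq:substate}
\tfrac12\|\tau-\tau'\|_1\le\delta,\qquad \tau'\preceq(1-\delta^2)^{-1}\,2^{(S(\tau\|\bar\tau)+1)/\delta^2}\,\bar\tau .
\end{equation}
This is the cited theorem with squared fidelity $1-\delta^2$, using that observational divergence is at most $S(\tau\|\bar\tau)+1$.

\emph{Gaussian matrix series}~\cite[Theorem~4.1.1]{Tro15}. If $B_i$ are Hermitian operators on $q$ qubits with $\sum_iB_i^2\preceq\mathbb I$, and $g_i$ are independent standard Gaussians, then
\begin{equation}\label{eq:gauss}
\E\Big\|\sum_ig_iB_i\Big\|\le\mu:=\sqrt{2(q+1)}.
\end{equation}

The central lemma concerns equality tests. It restricts the information in Alice's message and the length of Bob's.

\begin{lemma}\label{lem:eq}
For $u\in\{0,1\}^\ell$, let $\tau_u$ be a state of a finite-dimensional system $A$, and let $\sigma_u$ be a state of at most $q$ qubits. Suppose an operator $0\preceq M\preceq\mathbb I$ satisfies
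\begin{equation}\label{eq:gap}
\tr[M(\tau_u\otimes\sigma_u)]-\tr[M(\tau_v\otimes\sigma_u)]\ge\tfrac14\qquad\text{whenever }d(u,v)\ge\ell/4 .
\end{equation}
Let $\bar\tau=\E_u\tau_u$ and $\chi=\E_uS(\tau_u\|\bar\tau)$, with $u$ uniform. Then $\ell\le(q+1)2^{O(1+\chi)}$.
\end{lemma}

\begin{proof}
We associate many well-separated operators with Alice's states, and then bound how many such operators there can be.

At least half of the strings satisfy $S(\tau_u\|\bar\tau)\le2\chi$. By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ has at most $2^\ell e^{-\ell/8}$ points. We can thus greedily choose a set $\mathcal C$ of at least $\frac12e^{\ell/8}$ such strings with pairwise distances at least $\ell/4$. For $u\in\mathcal C$, apply~\eqref{eq:substate} with $\delta=1/16$ to get $\tau'_u\preceq\Lambda\bar\tau$, where $\Lambda=2^{512\chi+257}$. Define an operator on Bob's system by $M_u=\tr_A[M(\tau_u'\otimes\mathbb I)]$. By~\eqref{eq:gap}, for distinct $u,v\in\mathcal C$,
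\begin{equation}\label{eq:sep}
\|M_u-M_v\|\ge\tr[(M_u-M_v)\sigma_u]\ge\tfrac14-\tfrac2{16}=\tfrac18 .
\end{equation}

We next give these operators Euclidean coordinates. Restrict $A$ to the support of $\bar\tau$, which preserves $0\preceq M\preceq\mathbb I$. Write $\bar\tau=\sum_a\lambda_a\ket a\bra a$ and $M=\sum_{a,b}\ket a\bra b\otimes M_{ab}$, and put $\lambda_{ab}=\min\{\lambda_a,\lambda_b\}$. Let $(B_i)$ be the list of Hermitian operators
\[
\sqrt{\lambda_a}\,M_{aa},\qquad
\sqrt{\lambda_{ab}/2}\,(M_{ab}+M_{ba}),\qquad
\mathrm i\sqrt{\lambda_{ab}/2}\,(M_{ab}-M_{ba}),
\]
where the last two are taken over $a<b$. Since $M_{ab}M_{ba}=M_{ab}M_{ab}^\dagger\succeq0$,
\[
\sum_iB_i^2=\sum_{a,b}\lambda_{ab}M_{ab}M_{ba}\preceq\sum_a\lambda_a(M^2)_{aa}\preceq\mathbb I .
\]
Expand $M_u=\sum_{a,b}(\tau'_u)_{ba}M_{ab}$ and separate the real and imaginary parts of the coefficients. This gives $M_u=\sum_if_{u,i}B_i$ for a real vector $f_u$ with
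\[
\|f_u\|_2^2=\sum_{a,b}\frac{|(\tau_u')_{ab}|^2}{\lambda_{ab}}
\le\sum_{a,b}|(\tau_u')_{ab}|^2\Big(\frac1{\lambda_a}+\frac1{\lambda_b}\Big)
=2\tr[(\tau_u')^2\bar\tau^{-1}]\le2\Lambda .
\]
The last step uses $\|\tau_u'^{1/2}\bar\tau^{-1}\tau_u'^{1/2}\|=\|\bar\tau^{-1/2}\tau'_u\bar\tau^{-1/2}\|\le\Lambda$.

Finally, let $K=\{z:\|\sum_iz_iB_i\|\le2\mu\}$ and let $g$ be a standard Gaussian vector. By~\eqref{eq:gauss} and Markov's inequality, $\Pr[g\in K]\ge1/2$. As $K=-K$, every vector $h$ satisfies
\[
\Pr[g\in K+h]=e^{-\|h\|_2^2/2}\,\E\big[\mathbf 1_K(g)\cosh\langle g,h\rangle\big]\ge\tfrac12e^{-\|h\|_2^2/2}.
\]
The sets $K+40\mu f_u$, for $u\in\mathcal C$, are disjoint: a common point of two of them would give $40\mu\|M_u-M_v\|\le4\mu$, contrary to~\eqref{eq:sep}. Their probabilities sum to at most 1, so
\[
\tfrac12e^{\ell/8}\le|\mathcal C|\le2e^{1600\mu^2\Lambda}=2e^{3200(q+1)\Lambda}.
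\]
Taking logarithms proves the lemma.
\end{proof}

The next lemma is the strong data processing inequality for the binary symmetric channel~\cite{AG76}, with quantum side information. We prove the form that we need.

\begin{lemma}\label{lem:sdpi}
Let $X\in\{0,1\}^\ell$ be uniform, and let $A$ be a quantum system whose state depends on $X$. Obtain $U$ by flipping each bit of $X$ independently with probability $(1-\kappa)/2$, where $0<\kappa\le1$. Then $I(U:A)\le\kappa^2I(X:A)$.
\end{lemma}

\begin{proof}
First let $\ell=1$. Write the two states as $\omega\pm\Gamma$, restrict to the support of $\omega$, and put $\omega_t=\omega+t\Gamma$. Let $f(t)=S(\omega)-\frac12(S(\omega_t)+S(\omega_{-t}))$. We must show that $f(\kappa)\le\kappa^2f(1)$. For $s>0$, the eigenvalues of $K_s=(\omega+s)^{-1/2}\Gamma(\omega+s)^{-1/2}$ lie in $[-1,1]$. For $|t|<1$, the integral representation of the logarithm gives
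\[
\frac{\mathrm d^2}{\mathrm dt^2}\tr[\omega_t\ln\omega_t]=\int_0^\infty\tr\big[(\Gamma(\omega_t+s)^{-1})^2\big]\mathrm ds=\int_0^\infty\tr\big[K_s^2(1+tK_s)^{-2}\big]\mathrm ds .
\]
For $|\lambda|\le1$, the function $(1+t\lambda)^{-2}+(1-t\lambda)^{-2}$ is nondecreasing in $t\in[0,1)$. Hence $f''$ is nondecreasing there. Since $f(0)=f'(0)=0$, so is $f(t)/t^2=\int_0^1(1-r)f''(rt)\,\mathrm dr$. Continuity at $t=1$ gives the claim.

For general $\ell$, the bit $X_i$ remains uniform given $U_{<i}$, so the one-bit case gives $I(U_i:A|U_{<i})\le\kappa^2I(X_i:A|U_{<i})$. By independence of the bits and data processing,
\[
I(X_i:A|U_{<i})=I(X_i:AU_{<i})\le I(X_i:AX_{<i})=I(X_i:A|X_{<i}).
\]
Sum over $i$ and apply the chain rule.
\end{proof}

We now combine the two lemmas. For strings $x,y$ made of $L$ blocks $x_j,y_j\in\{0,1\}^\ell$, define
\[
d_{L,\ell}(x,y)=\sum_{j=1}^Lw_j\,d(x_j,y_j),\qquad w_j=32^{L-j}.
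\]

\begin{lemma}\label{lem:weighted}
There is an absolute constant $C\ge1$ with the following property. If $0<\epsilon\le1/2$, $\epsilon^2\ell\ge4$, and a protocol of cost $q$ estimates $d_{L,\ell}$ up to relative error $\epsilon$, then
\begin{equation}\label{eq:key}
\ell\le(q+1)\,2^{C(1+\epsilon^2q/L)} .
\end{equation}
For $L=1$ and $\epsilon\le1/32$, the same holds for additive error $\epsilon\ell$.
\end{lemma}

\begin{proof}
Give Alice a uniform input $X=(X_1,\dots,X_L)$, and call her message $A$. Then $\sum_jI(X_j:A|X_{<j})=I(X:A)\le q$. Hence there are an index $j$ and a fixed prefix $\pi$ such that $I(X_j:A|X_{<j}=\pi)\le q/L$.

Set $\kappa=\min\{1,32\epsilon\}$. For $u\in\{0,1\}^\ell$, let $\tau_u$ be Alice's message on input $(\pi,u\oplus e,r)$, averaged over $e$ and $r$. Here the bits of $e$ are independently 1 with probability $(1-\kappa)/2$, and the blocks $r_{j+1},\dots,r_L$ are uniform. Let $\sigma_v$ be Bob's message on input $(\pi,v,0)$. When $u$ is uniform, $u\oplus e$ is uniform and independent of $e$. Lemma~\ref{lem:sdpi} therefore gives
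\begin{equation}\label{eq:chi}
\chi=\E_uS(\tau_u\|\bar\tau)\le\kappa^2q/L\le1024\,\epsilon^2q/L .
\end{equation}

Write $w=w_j$ and $w'=\sum_{i>j}w_i\le w/31$. The distance between the two inputs is the random variable
\[
W=w\,d(u\oplus e,v)+\sum_{i>j}w_i\,d(r_i,0)\le2w\ell .
\]
We show that comparing the referee's output with a threshold distinguishes $u=v$ from $d(u,v)\ge\ell/4$.

Suppose first that $\epsilon\le1/32$, and put $W_0=(w+w')\ell/2$. Then
\[
\E W=W_0-16\epsilon w\,(\ell-2d(u,v)),\qquad \Var W\le\frac\ell4\sum_{i\ge j}w_i^2\le\frac{\ell w^2}3 .
\]
The mean equals $W_0-16\epsilon w\ell$ if $u=v$, and is at least $W_0-8\epsilon w\ell$ if $d(u,v)\ge\ell/4$. By Chebyshev's inequality, $|W-\E W|<2\epsilon w\ell$ except with probability $1/(12\epsilon^2\ell)\le1/48$. A successful run estimates $W$ to within $2\epsilon w\ell$, and this is also true in the additive case. Let $M$ be the measurement operator for the event that the output is below $W_0-12\epsilon w\ell$. This event has probability at least $2/3-1/48$ when $u=v$, and at most $1/3+1/48$ when $d(u,v)\ge\ell/4$.

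Suppose instead that $\epsilon>1/32$, so that $e=0$. A successful run outputs at most $\frac32w'\ell<w\ell/16$ if $u=v$, and at least $w\ell/8$ if $d(u,v)\ge\ell/4$. Let $M$ correspond to an output below $w\ell/16$.

In both cases~\eqref{eq:gap} holds, and Lemma~\ref{lem:eq} together with~\eqref{eq:chi} gives~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $m=\epsilon^2n$, and first suppose that $m\ge m_0$ for a large absolute constant $m_0$. Choose
\[
L=\Big\lfloor\frac{\log m}{10}\Big\rfloor\ge\frac{\log m}{20},\qquad \ell=\Big\lfloor\frac n{\sqrt m}\Big\rfloor,\qquad\text{so that}\quad \epsilon^2\ell\ge\frac{\sqrt m}2\ge4 .
\]
Repeating each bit of block $j$ exactly $w_j$ times turns $d_{L,\ell}$ into Hamming distance on at most $32^L\ell\le n$ bits. A protocol of cost $q$ for $\mathrm{HAM}_\epsilon$ therefore satisfies~\eqref{eq:key}. If $q\le(\log m)^2/(80C\epsilon^2)$, this yields
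\[
\frac{\sqrt m}{4(\log m)^2}\le\frac\ell{q+1}\le2^Cm^{1/4},
\]
which is false for large $m_0$. Hence $q=\Omega((\log m)^2/\epsilon^2)$.

If $m<m_0$, it suffices to show that $q=\Omega(n)$. For $n\ge4m_0$, the protocol also works with the larger error $\epsilon'=\sqrt{m_0/n}\le1/2$, and the previous case gives $q=\Omega(n)$. For bounded $n$, it is enough that $q\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
For the lower bound, put $m=\epsilon^2n$ and apply~\eqref{eq:key} with $L=1$ and $\ell=n$. If $q\le(\log m)/(2C\epsilon^2)$, then $m/(2\log m)\le2^C\sqrt m$, which is false for $m$ at least a constant $m_0$. When $m<m_0$, increase $\epsilon$ to $\sqrt{m_0/n}$ as above; this is allowed once $n\ge1024m_0$.

For the upper bound, let $k=\lceil12/\epsilon^2\rceil$. If $n\le k$, send the inputs. Otherwise pad them and divide them into $k$ blocks of length $t=\lceil n/k\rceil$. Each block $z$ is sent as $(\ket0+t^{-1/2}\sum_{i=1}^t(-1)^{z_i}\ket i)/\sqrt2$, a single-photon analogue of the encoding in~\cite{KDK17}. On a pair of blocks at distance $c$, the observable $\sum_{i=1}^t(\ket{0,i}\bra{i,0}+\ket{i,0}\bra{0,i})$ has norm 1 and mean $1/2-c/t$. Measuring it on every pair gives an unbiased estimate of $d(x,y)$ with variance at most $kt^2\le\epsilon^2n^2/3$. Chebyshev's inequality gives correctness, and the cost is $O(k\log(t+1))$.
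\end{proof}

\section{Measuring Distances in Graphs}

Schoenberg~\cite{Sch38} showed that, for $0<p\le2$, the function $|s-t|^p$ on a finite set of reals is a squared Euclidean distance. Summing over coordinates gives the same property for $\|x-y\|_p^p$. In particular, the metric of an $\ell_1$-graph is squared Euclidean of range $\diam(G)$, and Theorem~\ref{thm:graph} follows from Lemma~\ref{lem:general}. No embedding into a hypercube is needed, so the theorem holds for every graph whose metric is squared Euclidean (that is, of negative type).

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:graphlb}]
Let $G$ be the Cartesian product of $L\ell$ paths, with $\ell$ paths of $w_j$ edges for each $j$. This is an $\ell_1$-graph, and the distance between its corners is $d_{L,\ell}$. It has $\log|V|=\Theta(\ell L^2)$ and $\log\diam(G)=\Theta(L+\log\ell)$. In the stated range, these give $\log\log|V|=\Theta(\log\ell)$ and $\log\diam(G)=\Theta(L)$, so Theorem~\ref{thm:graph} gives cost $O(\epsilon^{-2}L\log\ell)$.

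Suppose a protocol has cost $q\le L\log\ell/(4C\epsilon^2)$. Then $q\le\sqrt\ell\log\ell$. Since $\epsilon^2\ell\ge4$, Lemma~\ref{lem:weighted} gives $\ell\le(\sqrt\ell\log\ell+1)2^C\ell^{1/4}$, which is false for large $\ell$.
\end{proof}

Ref.~\cite{DM19} also asks whether a similar protocol exists for all graphs. A standard example shows that it does not. Take two copies of $\mathbb F_2^r\setminus\{0\}$, and join $a$ in the first copy to $b$ in the second when $a\cdot b=1$. Any two vertices on the same side have a common neighbour, so the diameter is 3, and the distance from $a$ to $b$ is 1 or 3 according to $a\cdot b$. Estimating it with $\epsilon<1/2$ computes the inner product, which requires $\Omega(r)=\Omega(\log|V|)$ qubits~\cite{CDNT98}.

\section{Measuring $\ell_p$ Distances}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
There are at most $2^{nb}$ possible vectors. Their entries are multiples of $2^{1-b}$, so $2^{(b-1)p}\|x-y\|_p^p$ is squared Euclidean of range $n4^b$. Lemma~\ref{lem:general} estimates it up to relative error $\epsilon$ at the stated cost. Taking the $p$th root does not increase the relative error.

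For the lower bound, restrict to $x,y\in\{0,1/2\}^n$, where $(2\|x-y\|_p)^p$ is the number of differing entries. Relative error $\epsilon\le1/6$ for the norm gives relative error at most $3\epsilon$ for this number, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}

We have determined the quantum SMP cost of approximating the Hamming distance up to a constant factor, for every input length and every relative error $\epsilon\le1/2$. Except when $\epsilon$ approaches $n^{-1/2}$, the cost is the product of three quantities: $\epsilon^{-2}$ repetitions, $\log n$ scales and $\log n$ qubits per fingerprint. The same product form is optimal for $\ell_p$-distances with $1\le p\le2$ and logarithmic precision, and for a family of $\ell_1$-graphs.

Two questions remain. Our bounds concern communication only, and we have not shown that the states or the referee's decoding can be computed efficiently. Can the optimal cost be attained in polynomial time? Also, we have kept the failure probability constant. What is the optimal dependence on it?

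\end{document}
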